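\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Divergence of bilinear spherical sums]{Everywhere divergence of bilinear spherical partial sums of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2$. For functions $f,g$ on the torus $\T^n$, the spherical partial sums of the product of their Fourier series are
$$S_R(f,g)(x)=\sum_{|k|^2+|l|^2\leq R^2}\hat f(k)\hat g(l)e^{2\pi ix\cdot(k+l)}.$$
We prove that there is a continuous function $f$ for which $S_R(f,f)(x)$ is unbounded in $R$ at every point $x$. Moreover, every sequence of radii tending to infinity has a subsequence along which $|S_R(f,f)|\to\infty$ almost everywhere, for a suitable continuous $f$. The latter result also holds for Fourier integrals. This settles in the negative the problems of almost everywhere convergence and of convergence in measure for bilinear Bochner--Riesz means of order zero.
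\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Let $\T^n=\R^n/\Z^n$, $n\geq2$. For $f,g\in L^1(\T^n)$ and $R>0$ consider the bilinear spherical partial sums
$$S_R(f,g)(x)=\sum_{|k|^2+|l|^2\leq R^2}\hat f(k)\hat g(l)e^{2\pi ix\cdot(k+l)}.$$
Their counterpart on $\R^n$ is the case $\alpha=0$ of the bilinear Bochner--Riesz means
$$\B^\alpha_R(f,g)(x)=\iint_{|\xi|^2+|\eta|^2\leq R^2}\Big(1-\frac{|\xi|^2+|\eta|^2}{R^2}\Big)^{\alpha}\hat f(\xi)\hat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .$$
We write $\B_R=\B_R^0$. The question we study is whether $S_R(f,g)$ and $\B_R(f,g)$ converge to $fg$ almost everywhere, or at least in measure, as $R\to\infty$.

Throughout, functions are complex valued, $|E|$ is the Lebesgue measure of $E$, and $\PP$ denotes probability. A subset of a Banach space is called residual if it contains a countable intersection of dense open sets. Such a set is dense by Baire's theorem.

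The summability of products of Fourier series was the motivation of Bernicot, Grafakos, Song and Yan \cite{BGSY}. Earlier, Diestel and Grafakos \cite{DG} had adapted Fefferman's ball multiplier theorem \cite{Fe} to the bilinear setting. Their results include the following.

\begin{theorem}\cite{BGSY,DG}\label{norm}
Let $n\geq2$.
\begin{enumerate}
\item $\B_1^\alpha$ is bounded from $L^2\times L^2$ to $L^1$ if and only if $\alpha>0$.
\item $\B_1$ is unbounded from $L^p\times L^q$ to $L^r$ if $\frac1r=\frac1p+\frac1q$ and exactly one of $p,q,r'$ is less than $2$.
\end{enumerate}
\end{theorem}

See \cite{Ga,JLV} for further results on norm estimates. Pointwise convergence has been approached through the maximal function by Grafakos, He and Honz\'ik \cite{GHH} and by Jeong and Lee \cite{JL}. Jotsaroop and Shrivastava then reached every positive order for $L^2$ functions.

\begin{theorem}\cite{JS}\label{max}
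Let $n\geq 2$ and $\alpha>0$. Then $\sup_R|\B^\alpha_R(f,g)|$ is bounded from $L^2\times L^2$ to $L^1$. In particular, $\B_R^\alpha(f,g)\to fg$ almost everywhere for all $f,g\in L^2(\R^n)$.
\end{theorem}

In the negative direction, He \cite{He} showed that a bound from $L^p\times L^q$ to $L^{r,\infty}$ for this maximal function requires $\alpha\geq\frac{2n-1}2(\frac1r-1)$. Recently Gao and Grafakos \cite{GG} related almost everywhere convergence to bilinear maximal inequalities, with an application to the periodic means. He's condition is empty when $r\geq1$. Theorem \ref{norm} does not decide the case $\alpha=0$ either, since the failure of a norm inequality may be caused by large values on small sets. To our knowledge, both almost everywhere convergence and convergence in measure at $\alpha=0$ have remained open for all $p,q\geq2$. The first is the bilinear analogue of the classical problem on spherical partial sums of $L^2$ functions.

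Our aim is to show that both fail, even for continuous functions. The result is of the same kind as Fefferman's theorem \cite{Fe2} on the divergence of rectangular sums.

Our construction loosely resembles the approach of Shrivastava and Shuin \cite{SS} to multilinear convolution with spherical measure, which goes back to Oberlin \cite{Ob} and Bak and Shim \cite{BS}. They slice the sphere into spheres of lower dimension and isolate the points where the parametrisation degenerates. Their counterexamples make every dyadic scale around such a point contribute the same amount. Our argument takes place on the frequency side. The sphere $\mathbb S^{2n-1}$ is the union of the slices $\sqrt a\,\mathbb S^{n-1}\times\sqrt{1-a}\,\mathbb S^{n-1}$, which were also used in \cite{JL}. We work on the slice $a=\frac12$ near its diagonal, where the operator degenerates to the Hilbert transform of a product. The new ingredient is a nested family of Besicovitch sets. It offsets the decay of the Hilbert kernel at arbitrarily many scales, so that these scales produce values of the same height on disjoint sets.

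Several steps are borrowed. The modulation argument is due to Meyer (see \cite{Fe}, and \cite{DG} for its bilinear form), and the doubly indexed square function appears in \cite{GM}. We use Keich's explicit Besicovitch set \cite{Ke} and C\'ordoba's $L^2$ estimate \cite{Co}. Random translates are used in the manner of Stein \cite{St}, and null sets are treated by the argument of Kahane and Katznelson \cite{KK}. Our nested construction is similar in spirit to Falconer's sets with prescribed projections \cite{Fa}. The proofs do not rely on these papers or on the two theorems above. We do need two standard facts.

\begin{lemma}\label{prob}
\begin{enumerate}
\item Let $U$ be uniformly distributed on $[-1,1]$, let $a,b,c\in\mathbb C$ with $a\neq0$, and let $\tau>0$. Then $\PP(|aU^2+bU+c|\leq\tau^2|a|)\leq2\tau$.
\item Let $\epsilon_i,\epsilon_j'$ be independent random signs and let $Y=\sum_{i,j}\epsilon_i\epsilon'_jc_{ij}$ be a finite sum with $c_{ij}\in\mathbb C$. Then $|Y|\geq\frac12(\sum|c_{ij}|^2)^{1/2}$ with probability at least $\frac1{16}$.
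\end{enumerate}
\end{lemma}

\begin{proof}
The event in (1) forces $U$ to lie within $\tau$ of one of the two roots. For (2), two applications of Khintchine's inequality, with Minkowski's inequality in between, give $\mathbb E|Y|^4\leq9(\mathbb E|Y|^2)^2$. Now apply the Paley--Zygmund inequality to $|Y|^2$.
\end{proof}

Section \ref{main} contains the statements. In Section \ref{proof:div} we deduce divergence from an estimate at a single radius. In Section \ref{proof:one} we reduce that estimate to a problem about strips in the plane, which is solved in Section \ref{proof:geo}.

\section{Main results}\label{main}

\subsection{Divergence}
We treat two settings together. In the periodic one, $\X=C(\T^n)$ and $T_R=S_R$. In the Euclidean one, $\X=C_0(\R^n)\cap L^1(\R^n)$ with the norm $\|f\|_\infty+\|f\|_1$, and $T_R=\B_R$. In both, $T_R$ is a continuous bilinear map from $\X\times\X$ to the bounded continuous functions.

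\begin{theorem}\label{div}{\bf Divergence for continuous functions.} Let $n\geq2$.
\begin{enumerate}
\item Let $R_k\to\infty$. In either setting, every $f$ in a residual subset of $\X$ has the following property: along some subsequence of $(R_k)$,
$$|T_{R_k}(f,f)(x)|\longrightarrow\infty\quad\text{for almost every }x.$$
\item Every $f$ in a residual subset of $C(\T^n)$ satisfies
$$\limsup_{R\to\infty}|S_R(f,f)(x)|=\infty\quad\text{for every }x\in\T^n.$$
\end{enumerate}
\end{theorem}

\subsection{Large values at a single radius}
The main analytic step is that a bounded function can produce arbitrarily large values on a fixed proportion of a cube containing its support.

\begin{theorem}\label{one}{\bf A single radius.} Let $n\geq2$ and $c_0=\frac1{1280}$. For every $K\geq1$ there are $\lambda>0$ and $F\in C_c^\infty((0,1)^n)$ such that $|F|\leq1$ and
$$|\{x\in(0,1)^n:|\B_\lambda(F,F)(x)|\geq K\}|\geq c_0 .$$
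\end{theorem}

\subsection{Geometric part}
A \emph{strip} is a set
$$\sigma=\{(y,t)\in\R^2:y-b_\sigma t\in I_\sigma\},$$
where $b_\sigma\in\R$ and $I_\sigma$ is a nonempty bounded open interval. Its \emph{width} is $|I_\sigma|$. A nonempty finite family $\F$ of strips is \emph{admissible} if its members are pairwise disjoint in the band $0\leq t\leq1$. For such a family put
$$W(\F)=\sum_{\sigma\in\F}|I_\sigma|,\qquad \rho_\F=\sum_{\sigma\in\F}\chi_\sigma,$$
$$E_K(\F)=\{(y,t):t\geq2,\ \rho_\F(y,t)\geq Kt\}.$$
The set $E_K(\F)$ is bounded, because $\rho_\F\leq\#\F$.

\begin{theorem}\label{geo}{\bf Compression at many scales.} For all $K,L\geq1$ there is an admissible family $\F$ with $|E_K(\F)|\geq L\,W(\F)$.
\end{theorem}

Our test functions will live on the parts of the strips with $0<t<1$, and the operator will have size about $\rho_\F(y,t)/t$ at $(y,t)$. Note that $\int\rho_\F(y,t)\,dy=W(\F)$ for each $t$. Hence a range $T\leq t\leq2T$ contributes at most $W(\F)/K$ to $|E_K(\F)|$, however well the strips are compressed there. The same strips must therefore be compressed again and again, at different scales.

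\begin{remark}
\begin{enumerate}
\item Part (1) of Theorem \ref{div} rules out convergence in measure on any set of positive measure, even along lacunary radii. Nothing like this happens for linear spherical sums of a continuous function, which converge in $L^2$. Our theorem says nothing about their almost everywhere convergence.
\item On $\R^n$, part (1) fails for every order $\alpha>0$, by Theorem \ref{max}. It also fails for $n=1$, where $\B_R(f,f)\to f^2$ in $L^{3/2}$ for $f\in L^3$ by the theorem of Grafakos and Li \cite{GL}. We do not address almost everywhere convergence for $n=1$.
\item By scaling, Theorem \ref{one} excludes every weak type inequality for $\B_1$ with H\"older exponents. In particular, Theorem \ref{norm}(1) has no substitute from $L^2\times L^2$ to $L^{1,\infty}$ at $\alpha=0$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{div}}\label{proof:div}

In this section we assume Theorem \ref{one}. Functions supported in $(0,1)^n$ are also regarded as functions on $\T^n$.

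\subsection*{From a fixed proportion to almost full measure}

\begin{lemma}\label{amp}
In either setting, let $K\geq1$ and $0<\delta<1$. For every sufficiently large $R$ there is $u\in C_c^\infty((0,1)^n)$ with $|u|\leq1$ and
$$|\{x\in(0,1)^n:|T_R(u,u)(x)|\leq K\}|\leq\delta .$$
\end{lemma}

\begin{proof}
Put $\tau=\delta/4$ and choose $J$ with $(1-c_0)^J\leq\delta/4$. Apply Theorem \ref{one} with $K_1=2J^2K/\tau^2$. We obtain $\lambda$, $F$ and a set $E_0\subset(0,1)^n$ of measure at least $c_0$ on which $|\B_\lambda(F,F)|\geq K_1$.

Let $h=\lambda/R$ and $F_h(x)=F(x/h)$. Then $\B_R(F_h,F_h)(hx)=\B_\lambda(F,F)(x)$, while for $h<1$
$$S_R(F_h,F_h)(hx)=h^{2n}\sum_{|hk|^2+|hl|^2\leq\lambda^2}\hat F(hk)\hat F(hl)e^{2\pi ix\cdot(hk+hl)} .$$
This is a Riemann sum for $\B_\lambda(F,F)(x)$. The integrands are uniformly Lipschitz on the ball for $x\in[0,1]^n$, so the convergence as $h\to0$ is uniform in such $x$. In both settings, for large $R$,
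\begin{equation}\label{block}
|T_R(F_h,F_h)|\geq K_1/2\quad\text{on }hE_0 .
\end{equation}

By averaging, there are $y_1,\dots,y_J\in[0,1)^n$ such that the periodic set $\bigcup_j(E_0+y_j+\Z^n)$ misses at most $\delta/4$ of the measure of the unit cube. Let $(z_a)$ list the points $h(y_j+k)$, with $1\leq j\leq J$ and $k\in\Z^n$, for which $z_a+(0,h)^n\subset(0,1)^n$. No point lies in more than $J$ of these cubes. The sets $z_a+hE_0$ cover $(0,1)^n$ except for a set of measure $\delta/4+O(h)$, which is at most $\delta/2$ for large $R$.

Let $U_a$ be independent and uniformly distributed on $[-1,1]$, and set
$$u=J^{-1}\sum_aU_aF_h(\cdot-z_a).$$
Then $|u|\leq1$. Fix $x\in z_a+hE_0$ and condition on all the variables other than $U_a$. Then $T_R(u,u)(x)$ is a quadratic polynomial in $U_a$. By \eqref{block} and translation invariance, its leading coefficient has modulus at least $K_1/(2J^2)=K/\tau^2$. Lemma \ref{prob}(1) gives $\PP(|T_R(u,u)(x)|\leq K)\leq\delta/2$. The set in the statement thus has expected measure at most $\delta$, and some choice of the $U_a$ works.
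\end{proof}

\subsection*{Proof of part (1)}
Let $\Omega_m=\T^n$ in the periodic setting and $\Omega_m=(-m,m)^n$ in the Euclidean one. Let $\mathcal U_m$ be the set of $f\in\X$ such that, for some $k\geq m$ with $R_k\geq m$,
$$|\{x\in\Omega_m:|T_{R_k}(f,f)(x)|\leq m\}|<2^{-m}.$$
The function $v\mapsto|\{x\in\Omega_m:|v(x)|\leq m\}|$ is upper semicontinuous under uniform convergence. Hence $\mathcal U_m$ is open.

To see that it is dense, take $f\in\X$ and $\gamma>0$. Choose $\tau>0$ with $\tau+2\tau|\Omega_m|<2^{-m}$. We apply Lemma \ref{amp} with suitable $K$ and $\delta$, multiply by a constant, and in the Euclidean setting also dilate and translate. For all large $k$ this gives $u\in\X$ with $\|u\|_\X\leq\gamma$ and
$$|\{x\in\Omega_m:|T_{R_k}(u,u)(x)|\leq m/\tau^2\}|\leq\tau .$$
Let $U$ be uniform on $[-1,1]$. Then $T_{R_k}(f+Uu,f+Uu)(x)$ is quadratic in $U$, with leading coefficient $T_{R_k}(u,u)(x)$. By Lemma \ref{prob}(1), the subset of $\Omega_m$ on which its modulus is at most $m$ has expected measure at most $\tau+2\tau|\Omega_m|$. So $f+Uu\in\mathcal U_m$ for some $U$.

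Finally, let $f\in\bigcap_m\mathcal U_m$, with corresponding indices $k_m\geq m$. By the Borel--Cantelli lemma, almost every $x$ satisfies $|T_{R_{k_m}}(f,f)(x)|>m$ for all large $m$. Passing to an increasing subsequence of $(k_m)$ proves part (1).

\subsection*{Small exceptional sets}
Fix a unit vector $\omega$ such that $\omega\cdot k\neq0$ for all $k\in\Z^n\setminus\{0\}$. Let $P$ be the Fourier multiplier on $\T^n$ that keeps the frequencies $k$ with $\omega\cdot k\leq0$.

\begin{lemma}\label{kk}
Let $C\subset\T^n$ be compact with $|C|<\delta$. There is a trigonometric polynomial $w$ with $|w|\leq2$ and $|P(w^2)|\geq\frac12\log\frac1\delta-1$ on $C$.
\end{lemma}

\begin{proof}
Choose a trigonometric polynomial $\phi>0$ with $\phi\geq1$ on $C$ and $\hat\phi(0)<\delta$. Put
$$\Phi(x)=1+\frac2{\hat\phi(0)}\sum_{\omega\cdot k<0}\hat\phi(k)e^{2\pi ik\cdot x}.$$
Then $\operatorname{Re}\Phi=\phi/\hat\phi(0)>0$. The principal logarithm $\Psi=\log\Phi$ is smooth, $|\operatorname{Im}\Psi|<\pi/2$, and $\operatorname{Re}\Psi\geq\log\frac1\delta$ on $C$.

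Take a closed disc in the open right half-plane containing $1$ and the range of $\Phi$. On this disc the logarithm is a uniform limit of polynomials vanishing at $1$. Hence $\hat\Psi(k)=0$ unless $\omega\cdot k<0$. The function $w_0=(2+\operatorname{Im}\Psi)^{1/2}$ is smooth, $0<w_0<2$, and $P(w_0^2)=2+\Psi/(2i)$. Thus $|P(w_0^2)|\geq\frac12\log\frac1\delta$ on $C$. The Fourier series of $w_0$ converges absolutely, so a sufficiently long partial sum will serve as $w$.
\end{proof}

\subsection*{Proof of part (2)}
Let $\mathcal V_m$ be the set of $f\in C(\T^n)$ such that for each $x$ there is $R\geq m$ with $|S_R(f,f)(x)|>m$. By compactness finitely many radii suffice for a given $f$, so $\mathcal V_m$ is open. It remains to prove that it is dense.

Let $f\in C(\T^n)$, $0<\gamma<1$ and $B=\|f\|_\infty+1$. Choose $\delta>0$ with
$$\gamma^2\big(\tfrac12\log\tfrac1\delta-1\big)>m+B^2+4B .$$
The sets $\mathcal U_{m'}$ above are open and dense for all $m'$. Taking $m'$ large, we find a trigonometric polynomial $f_1$ with $\|f_1-f\|_\infty\leq\gamma$ and a radius $R\geq m$ for which the compact set $C=\{|S_R(f_1,f_1)|\leq m\}$ has measure less than $\delta$. Let $w$ be given by Lemma \ref{kk}, and put
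$$v=e^{2\pi ik_0\cdot x}w,\qquad f_2=f_1+\gamma v,\qquad R'=(2|k_0|^2+|k_0|^{1/2})^{1/2}.$$
Here $k_0\in\Z^n$ is a lattice point nearest to a large positive multiple of $\omega$.

For large $k_0$ the spectrum of $v$ lies outside the ball of radius $R$. Therefore $S_R(f_2,f_2)=S_R(f_1,f_1)$, which exceeds $m$ in modulus off $C$. For $k,l$ in the spectrum of $w$ we have
$$|k_0+k|^2+|k_0+l|^2=2|k_0|^2+2|k_0|\,\omega\cdot(k+l)+O(1).$$
For large $k_0$ this is at most $R'^2$ exactly when $\omega\cdot(k+l)\leq0$. Also, every pair of frequencies of $f_2$ with at least one member in the spectrum of $f_1$ lies in the ball of radius $R'$. Consequently
$$S_{R'}(f_2,f_2)=f_1^2+2\gamma f_1v+\gamma^2e^{4\pi ik_0\cdot x}P(w^2).$$
By the choice of $\delta$, this exceeds $m$ in modulus on $C$. So $f_2\in\mathcal V_m$ and $\|f_2-f\|_\infty\leq3\gamma$. This completes the proof of Theorem \ref{div}. \qed

\section{Proof of Theorem \ref{one}}\label{proof:one}

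In this section we assume Theorem \ref{geo}. For unit vectors $\omega,\omega'\in\R^n$ let
$$H_{\omega,\omega'}(u,v)(x)=\mathrm{p.v.}\int_\R u(x-s\omega)\,v(x-s\omega')\,\frac{ds}s .$$

\begin{lemma}\label{sq}
For every $K\geq1$ there are an open cube $Q$, finitely many unit vectors $\omega_i$, and functions $f_i\in C_c^\infty(Q)$ with disjoint supports and $0\leq f_i\leq1$, such that
$$\Big|\Big\{x\in Q:\sum_{i,j}|H_{\omega_i,\omega_j}(f_i,f_j)(x)|^2\geq K^2\Big\}\Big|\geq\frac{|Q|}{40}.$$
\end{lemma}

We prove the lemma in two steps and then return to the sphere.

\subsection*{One family of strips}
Take an admissible family $\F$ with $|E_{3K}(\F)|\geq4W(\F)$, and let $T$ be an upper bound for $t$ on $E_{3K}(\F)$. These properties are preserved by the maps $(y,t)\mapsto(\kappa y,t)$, $\kappa>0$, which multiply all slopes by $\kappa$. We may therefore assume that the numbers $\gamma_\sigma=(1+b_\sigma^2)^{1/2}$ satisfy $(\gamma_\sigma-1)T\leq\frac14$.

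Write points of $\R^n$ as $(y,t,x')$ with $x'\in\R^{n-2}$. Define
$$\omega_\sigma=\gamma_\sigma^{-1}(b_\sigma,1,0),\qquad A_\sigma=(\sigma\cap\{0<t<1\})\times(0,1)^{n-2},$$
$$A=\bigcup_\sigma\overline{A_\sigma},\qquad E=E_{3K}(\F)\times(0,1)^{n-2}.$$
The sets $A_\sigma$ are open and pairwise disjoint, and $|E|\geq4|A|$.

Let $x=(y,t,x')\in E$. The second coordinate of $x-s\omega_\sigma$ lies in $(0,1)$ exactly when $\gamma_\sigma(t-1)<s<\gamma_\sigma t$. Since $2\leq t\leq T$ and $\omega_\sigma$ is parallel to $\sigma$, we obtain
\begin{align}
&x-s\omega_\sigma\notin A_\sigma&&\text{if }s\leq1,\label{ahead}\\
&x-s\omega_\sigma\in A_\sigma&&\text{if }(y,t)\in\sigma\text{ and }t-\tfrac34<s<t.\label{hit}
\end{align}

\subsection*{Filling a cube}
Suppose $A\cup E\subset(-a,a)^n$. For $b>a$ let
$$Q_0=(-b+a,b-a)^n,\quad Q_1=(-b,b)^n,\quad Q=(-b-a,b+a)^n.$$
Choose $b$ so large that $|Q_0|\geq|Q|/2$ and $|Q_1|\geq8|E|$. Then choose an integer $N$ with
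$$\frac18\leq\frac{N|E|}{|Q_1|}\leq\frac14 .$$
Let $z_1,\dots,z_N$ be independent and uniformly distributed in $Q_1$. We translate $A$ by these vectors and delete all overlaps:
$$A_{k,\sigma}=(A_\sigma+z_k)\setminus\bigcup_{l\neq k}(A+z_l).$$
These are pairwise disjoint open subsets of $Q$. For $x\in E+z_k$ put
$$h_{k,\sigma,\sigma'}(x)=\int_1^\infty\chi_{A_{k,\sigma}}(x-s\omega_\sigma)\,\chi_{A_{k,\sigma'}}(x-s\omega_{\sigma'})\,\frac{ds}s,$$
and put $h_{k,\sigma,\sigma'}(x)=0$ for other $x$. Let $V=(\sum_{k,\sigma,\sigma'}h_{k,\sigma,\sigma'}^2)^{1/2}$. We claim that
\begin{equation}\label{claim}
\PP\big(V(x)\geq\tfrac98K\big)\geq\tfrac1{16}\qquad\text{for every }x\in Q_0 .
\end{equation}

Fix $x\in Q_0$ and $k$. The event $x\in E+z_k$ has probability $|E|/|Q_1|$. Condition on a value of $z_k$ for which it occurs, and write $x-z_k=(y,t,x')$. Let $I$ be the set of strips of $\F$ containing $(y,t)$, so that $\nu=\#I\geq3Kt$.

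Call a triple $(\sigma,\sigma',s)\in I\times I\times(t-\frac34,t)$ \emph{spoiled} if $x-s\omega_\sigma$ or $x-s\omega_{\sigma'}$ belongs to $A+z_l$ for some $l\neq k$. A given triple is spoiled with conditional probability at most $2N|A|/|Q_1|\leq\frac18$. Measure sets of triples by the product of counting measure and Lebesgue measure. By Markov's inequality, more than half of the triples are spoiled with conditional probability at most $\frac14$. Also, $x\in E+z_l$ for some $l\neq k$ with conditional probability at most $\frac14$.

Let $\mathcal E_k$ be the event that $x\in E+z_k$ and neither of these two things happens. Then $\PP(\mathcal E_k)\geq|E|/(2|Q_1|)$. The events $\mathcal E_k$ are disjoint, so their union has probability at least $\frac1{16}$. On $\mathcal E_k$, by \eqref{hit},
$$\sum_{\sigma,\sigma'\in I}h_{k,\sigma,\sigma'}(x)\geq\frac12\cdot\nu^2\cdot\frac34\cdot\frac1t .$$
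The sum has $\nu^2$ terms, so the Cauchy--Schwarz inequality gives $V(x)\geq\frac{3\nu}{8t}\geq\frac98K$. This proves \eqref{claim}.

By Fubini's theorem we may fix the $z_k$ so that $V\geq\frac98K$ on a subset of $Q$ of measure at least $|Q|/32$. Use the pairs $i=(k,\sigma)$ as indices, with $\omega_i=\omega_\sigma$. Let $f_i$ run through a sequence of nonnegative functions in $C_c^\infty(A_{k,\sigma})$ increasing pointwise to $\chi_{A_{k,\sigma}}$. For $x\in E+z_k$, $i=(k,\sigma)$ and $j=(k,\sigma')$, the integrand of $H_{\omega_i,\omega_j}(f_i,f_j)(x)$ vanishes for $s\leq1$, by \eqref{ahead}. This quantity therefore increases to $h_{k,\sigma,\sigma'}(x)$. Going far enough along the sequence proves Lemma \ref{sq}.

\subsection*{The middle slice of the sphere}
Let $Q$, $\omega_i$ and $f_i$ be as in Lemma \ref{sq}. For $\lambda>0$ and signs $\epsilon_i,\epsilon'_j$ put
$$f=\sum_i\epsilon_ie^{2\pi i\lambda\omega_i\cdot x}f_i,\qquad g=\sum_j\epsilon'_je^{2\pi i\lambda\omega_j\cdot x}f_j .$$
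Since the supports are disjoint, $|f|,|g|\leq1$. Every pair $(\lambda\omega_i,\lambda\omega_j)$ lies on the slice $\lambda\mathbb S^{n-1}\times\lambda\mathbb S^{n-1}$ of the sphere of radius $\sqrt2\lambda$. Changing variables,
$$\B_{\sqrt2\lambda}(f,g)(x)=\sum_{i,j}\epsilon_i\epsilon'_je^{2\pi i\lambda(\omega_i+\omega_j)\cdot x}P^\lambda_{ij}(x),$$
where $P_{ij}^\lambda(x)$ is the integral of $\hat f_i(\xi)\hat f_j(\eta)e^{2\pi ix\cdot(\xi+\eta)}$ over the region
$$\omega_i\cdot\xi+\omega_j\cdot\eta\leq-\frac{|\xi|^2+|\eta|^2}{2\lambda}.$$
By dominated convergence, $P^\lambda_{ij}$ converges uniformly as $\lambda\to\infty$ to the integral $P_{ij}$ over the half-space $\omega_i\cdot\xi+\omega_j\cdot\eta<0$. The truncations of $\mathrm{p.v.}\int e^{-2\pi is\theta}\,ds/s$ converge boundedly to $-\pi i\operatorname{sgn}\theta$. Hence
$$P_{ij}=\frac12f_if_j+\frac1{2\pi i}H_{\omega_i,\omega_j}(f_i,f_j).$$
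The $f_i$ are real, so $|P_{ij}|\geq\frac1{2\pi}|H_{\omega_i,\omega_j}(f_i,f_j)|$. For large $\lambda$ it follows that $(\sum|P^\lambda_{ij}|^2)^{1/2}\geq K/7$ on a subset of $Q$ of measure at least $|Q|/40$.

By Lemma \ref{prob}(2) and Fubini's theorem, the signs can be chosen so that $|\B_{\sqrt2\lambda}(f,g)|\geq K/14$ on a subset of $Q$ of measure at least $|Q|/640$. The operator is symmetric in its two arguments. With $F_\pm=(f\pm g)/2$ we therefore have
$$\B_{\sqrt2\lambda}(f,g)=\B_{\sqrt2\lambda}(F_+,F_+)-\B_{\sqrt2\lambda}(F_-,F_-).$$
One of the terms on the right has modulus at least $K/28$ on a subset of $Q$ of measure at least $|Q|/1280$. Replace $K$ by $28K$, and map $Q$ onto $(0,1)^n$ by a dilation and a translation. This completes the proof of Theorem \ref{one}. \qed

\section{Proof of Theorem \ref{geo}}\label{proof:geo}

We first record a Besicovitch set whose multiplicity is known up to a constant factor. This precision matters, since too much compression would leave too small a set of large values.

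\subsection*{One scale}
For $m\geq1$ and $e\in\{0,1\}^m$ put
$$\ell_e(s)=\sum_{j=1}^me_j2^{-j}(s-s_j),\qquad s_j=3-\frac jm,$$
$$\mu(y,s)=\#\{e:|y-\ell_e(s)|<2^{-m-2}\}.$$

\begin{lemma}\label{bes}
\begin{enumerate}
\item If $e\neq e'$ and $s\leq1$, then $|\ell_e(s)-\ell_{e'}(s)|\geq2^{-m}$.
\item The set $G=\{(y,s):\frac52\leq s\leq3,\ \mu(y,s)\geq\frac m{20}\}$ has measure at least $\frac1{64m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the first index at which $e$ and $e'$ differ. For $s\leq1$ and $j<i\leq m$ we have $1\leq s_i-s\leq s_j-s$, and also $s_j-s\geq1$. Hence
$$|\ell_e(s)-\ell_{e'}(s)|\geq(s_j-s)\Big(2^{-j}-\sum_{j<i\leq m}2^{-i}\Big)\geq2^{-m}.$$

For (2), let $S$ be the band $\frac52\leq s\leq3$. Given $s\in[\frac52,3]$, put $k=\lfloor m(3-s)\rfloor\leq m/2$. For $j>k$ we have $|s-s_j|\leq(j-k)/m$. The terms of $\ell_e(s)$ with $j>k$ thus add up to at most $2^{1-k}/m$ in modulus. The first $k$ terms give at most $2^k$ values. So the set where $\mu(\cdot,s)>0$ has length at most
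$$2^k\Big(\frac{2^{2-k}}m+2^{-m-1}\Big)\leq\frac4m+2^{-m/2-1}\leq\frac5m .$$
It follows that $\int_{S\setminus G}\mu\leq\frac m{20}\cdot\frac5{2m}=\frac18$. Since $\int_S\mu=\frac14$, we get $\int_G\mu\geq\frac18$.

The slopes of the $\ell_e$ are the distinct multiples of $2^{-m}$ in $[0,1)$. Two strips of width $2^{-m-1}$ whose slopes differ by $d2^{-m}$ meet in a set of area $2^{-m-2}/d$. Therefore
$$\int_S\mu^2\leq\frac14+2^m\cdot2\sum_{d=1}^{2^m-1}\frac{2^{-m-2}}d\leq\frac14+\frac m2\leq m .$$
The Cauchy--Schwarz inequality gives $\frac18\leq(m|G|)^{1/2}$.
\end{proof}

\subsection*{Adding a scale}
The next lemma increases the ratio in Theorem \ref{geo} by an amount that does not depend on the family.

\begin{lemma}\label{step}
Let $K\geq1$. For every admissible family $\F$ there is an admissible family $\F'$ with
$$\frac{|E_K(\F')|}{W(\F')}\geq\frac{|E_K(\F)|}{W(\F)}+\frac{2^{-14}}K .$$
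\end{lemma}

Starting from a single strip and applying this lemma $\lceil2^{14}KL\rceil$ times proves Theorem \ref{geo}. To prove the lemma, we place many copies of $\F$ inside each strip of a much larger Besicovitch set. For small $t$ the copies do not interact. For large $t$ the Besicovitch set compresses them all once more.

\subsection*{Choice of parameters}
Let $M=\#\F$ and $T=M+1$, so that $t\leq T$ on $E_K(\F)$. After a translation in $y$, there is $D>0$ such that the part of each strip of $\F$ with $0\leq t\leq T$ lies in $0<y<D$. Put $\theta=W(\F)/D$ and
$$\tilde\rho(y,t)=\sum_{k\in\Z}\rho_\F(y-kD,t).$$
Each strip has width at most $D$, so its translates by multiples of $D$ are disjoint. Hence, for all $y$ and $t$,
\begin{equation}\label{per}
0\leq\tilde\rho(y,t)\leq M,\qquad\frac1D\int_0^D\tilde\rho(y-\phi,t)\,d\phi=\theta .
\end{equation}

We choose the remaining parameters in the following order. First take $m$ so large that
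$$T':=\frac{m\theta}{120K}\geq2T .$$
Next take $D'$ such that $\rho_\F(y,t)=0$ whenever $0\leq t\leq3T'$ and $|y|>D'$. Finally put $\Lambda=2^{m+2}(D+D')$ and $L_e(t)=\Lambda\,\ell_e(t/T')$.

\subsection*{The new family}
Let $\phi_e$, $e\in\{0,1\}^m$, be independent and uniformly distributed on $[0,D)$. Call $(e,k)\in\{0,1\}^m\times\Z$ \emph{allowed} if
$$[\phi_e+kD,\ \phi_e+(k+1)D]\subset[-2^{-m-1}\Lambda,\ 2^{-m-1}\Lambda].$$
For each allowed pair let $\F_{e,k}$ be the image of $\F$ under the map
$$(y,t)\longmapsto(y+L_e(t)+\phi_e+kD,\ t).$$
This map preserves $t$ and area, and takes strips to strips of the same width. Let $\F'$ be the union of the families $\F_{e,k}$, and let $N$ be the number of allowed pairs. Then $1\leq N\leq\Lambda/D$, and so
\begin{equation}\label{width}
W(\F')=N\,W(\F)\leq\theta\Lambda .
\end{equation}

\subsection*{The old scales}
For $0\leq t\leq T$ the strips of $\F_{e,k}$ lie in the region
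$$0<y-L_e(t)-\phi_e-kD<D .$$
For fixed $e$ these regions are disjoint, and they satisfy $|y-L_e(t)|<2^{-m-1}\Lambda$. For different $e$ they are disjoint by Lemma \ref{bes}(1), because $t\leq T'$. Thus $\F'$ is admissible. Moreover, the sets $E_K(\F_{e,k})$ are pairwise disjoint subsets of $E_K(\F')$. For every choice of the $\phi_e$ we conclude that
\begin{equation}\label{old}
|E_K(\F')\cap\{t\leq T\}|\geq N\,|E_K(\F)| .
\end{equation}

\subsection*{The new scale}
Let $G'=\{(\Lambda y,T's):(y,s)\in G\}$, with $G$ as in Lemma \ref{bes}. On $G'$ we have $T<t\leq3T'$, and
$$|G'|\geq\frac{\Lambda T'}{64m}=\frac{\theta\Lambda}{7680K}.$$
Fix $(y,t)\in G'$ and let $I$ be the set of $e$ with $|y-L_e(t)|<2^{-m-2}\Lambda$. The set $I$ is not random, and $\nu=\#I\geq m/20$. In particular,
\begin{equation}\label{nu}
\nu\theta\geq6KT'\geq12M .
\end{equation}

Suppose that $e\in I$ and $\rho_\F(y-L_e(t)-\phi_e-kD,t)\neq0$. Then
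$$|\phi_e+kD|\leq2^{-m-2}\Lambda+D'=2^{-m-1}\Lambda-D,$$
so $(e,k)$ is allowed. Therefore
$$\rho_{\F'}(y,t)\geq Y:=\sum_{e\in I}\tilde\rho(y-L_e(t)-\phi_e,t).$$
The summands are independent. By \eqref{per}, $Y$ has mean $\nu\theta$ and variance at most $\nu M\theta$. Chebyshev's inequality and \eqref{nu} give
$$\PP\Big(Y<\frac{\nu\theta}2\Big)\leq\frac{4M}{\nu\theta}\leq\frac12 .$$
Since $\nu\theta/2\geq3KT'\geq Kt$, the point $(y,t)$ belongs to $E_K(\F')$ with probability at least $\frac12$. By Fubini's theorem and \eqref{width}, the $\phi_e$ can be chosen so that
\begin{equation}\label{new}
|E_K(\F')\cap\{t>T\}|\geq\frac{|G'|}2\geq\frac{2^{-14}\theta\Lambda}K\geq\frac{2^{-14}}K\,W(\F').
\end{equation}
Add \eqref{old} and \eqref{new} and divide by $W(\F')=N\,W(\F)$. This proves Lemma \ref{step} and completes the proof of Theorem \ref{geo}. \qed

\end{document}
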